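\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{setup}[subsection]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\SOne}{\mathbb{S}^1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diffw}{\mathrm{Diff}^{\omega}}
\newcommand{\XM}{\mathfrak{X}^{\omega}(M)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dds}{\frac{d}{ds}\Big|_{s=0}}

\title{A short proof that composition of real analytic diffeomorphisms is not real analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
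\maketitle

\begin{abstract}
Dahmen and Schmeding showed that multiplication in the group of real analytic diffeomorphisms of the circle is not real analytic in Milnor's sense. We prove this in a few lines by differentiating the multiplication in its first argument. Neither the inductive limit structure of the model space nor a description of its complexification is needed. The method also applies to every compact real analytic manifold of positive dimension.
\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}

The real analytic diffeomorphisms of a compact real analytic manifold $M$ form a smooth Lie group $\Diffw(M)$, modelled on the space $\XM$ of real analytic vector fields. This goes back to Leslie \cite{Leslie}. Kriegl and Michor \cite{KM90,KM97} gave a complete construction and showed that the group operations are real analytic in the sense of convenient calculus.

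A more demanding notion of analyticity comes from Milnor \cite{Milnor} and Gl\"ockner \cite{Gl02}, and it is the one used below. It asks that a map have a holomorphic extension to an open set in the complexified space (see Appendix \ref{app}). Dahmen and Schmeding \cite{DS} showed that the canonical atlas of $\Diffw(M)$ is real analytic in this sense and that the group is regular. The subject of this note is the result which gives their paper its title, \cite[Theorem C]{DS}.\bigskip

\noindent\textbf{Theorem A (Dahmen/Schmeding)} \emph{The multiplication of $\Diffw(\SOne)$ is not real analytic on any neighbourhood of $(\id,\id)$. In particular, the canonical atlas does not make $\Diffw(\SOne)$ a real analytic Lie group.}\bigskip

The proof in \cite{DS} evaluates a hypothetical holomorphic extension at a function with a pole near the circle, paired with a rotation through a complex angle. Much of the work goes into placing this pair in the domain of the extension. The complexified model space is identified with a space of holomorphic germs and written as an inductive limit of Banach spaces. Balls are chosen in two of the steps, and the test function is scaled into one of them. The identity theorem and a passage to the limit then give a contradiction.

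We keep from \cite{DS} the idea of testing with rotations and a nearby pole, and the use of the identity theorem. The simplification is to let the test function enter as a \emph{direction of differentiation}. Directions need not lie in the domain of the extension, so the preparations just described disappear. One sees at once that analyticity of the multiplication would make all periodic real analytic functions extend to one and the same disc. The only property of the locally convex topology of the model space which enters is the continuity of one point evaluation.

The differentiated argument can also do without rotations, and so it is not tied to the circle.\bigskip

\noindent\textbf{Theorem B} \emph{Let $M$ be a compact real analytic manifold of positive dimension.
\begin{enumerate}
\item[\textup{(a)}] In the canonical atlas, the multiplication of $\Diffw(M)$ is not real analytic on any neighbourhood of $(\id,\id)$.
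\item[\textup{(b)}] No real analytic atlas compatible with the smooth structure of $\Diffw(M)$ makes it a real analytic Lie group.
\end{enumerate}}

Part (a) confirms an expectation stated in the introduction of \cite{DS}. We claim no priority for the statement of (b). Its analogue for smooth diffeomorphisms is due to Milnor \cite[\S 9]{Milnor}. For $\Diffw(M)$, the non-existence of an analytic Lie group structure is recorded in \cite[\S VI.2]{Neeb} and \cite[\S 15.6]{GN}, where it is attributed to a 1968 paper of Tognoli. The idea of seeking the obstruction in the adjoint action is recalled from the discussion in \cite{Neeb}, and to our recollection it is credited there to a 1982 preprint of Milnor. We have not seen that preprint or Tognoli's paper.

Two further precedents should be mentioned. The lack of a common radius of convergence is a known obstruction to real analyticity, see \cite[Section 3]{Gl07}. Hiltunen \cite{Hil} restricts a holomorphic extension to a complex line and evaluates at a point, in order to show that $x\mapsto\varphi\circ x$ is real analytic on $C(\R)$ only for entire $\varphi$.

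Section \ref{circle} contains the whole proof of Theorem A. Section \ref{general} is needed only for Theorem B.

\section{Composition on the circle is not real analytic}\label{circle}

We write $D_r=\{z\in\C : |z|<r\}$ and first recall the chart to which Theorem A refers.

\begin{setup}[The canonical chart]\label{chart}
The model space of $\Diffw(\SOne)$ is the locally convex space $P$ of $2\pi$-periodic real analytic functions $\R\to\R$. The evaluation $u\mapsto u(0)$ is continuous on $P$. The inverse of the canonical chart at $\id$ is
\[
 u\mapsto g_u,\qquad g_u(e^{i\theta})=e^{i(\theta+u(\theta))},
\]
defined on the open set of those $u$ for which $\|u\|_\infty<\pi$ and $g_u$ is a diffeomorphism. In this chart the multiplication $(g_u,g_v)\mapsto g_u\circ g_v$ reads
\begin{equation}\label{mult}
 m(u,v)(\theta)=v(\theta)+u(\theta+v(\theta))
\end{equation}
as long as $\|u\|_\infty+\|v\|_\infty<\pi$.
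\end{setup}

\begin{lem}[A common disc]\label{disc}
Let $E$ be a real locally convex space and $k\colon O\to E$ a real analytic map on an open neighbourhood $O$ of $(0,0)$ in $E\times E$. Fix $y\in E$ and a continuous linear form $\lambda\colon E\to\R$, and put
\[
 L_t(x)=\dds k(sx,ty).
\]
Then there is an $r>0$ such that, for every $x\in E$, the function $t\mapsto\lambda(L_t(x))$ on $\left]-r,r\right[$ extends to a holomorphic function $h_x\colon D_r\to\C$.
\end{lem}

\begin{proof}
Let $\tilde k\colon\tilde O\to E_\C$ be a holomorphic extension of $k$. Choose $r>0$ such that $(0,zy)\in\tilde O$ for $z\in D_r$ and $(0,ty)\in O$ for $t\in\left]-r,r\right[$. For any $x\in E$ set
\[
 h_x(z)=\lambda_\C\big((D_{(x,0)}\tilde k)(0,zy)\big),\qquad z\in D_r.
\]
For real $z=t$ this is $\lambda(L_t(x))$. It is holomorphic, since it has the complex derivative $\lambda_\C\big((D_{(0,y)}D_{(x,0)}\tilde k)(0,zy)\big)$.
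\end{proof}

Theorem A now follows in the form of a statement about the chart \ref{chart}.

\begin{thm}\label{main}
The map $m$ is not real analytic on any neighbourhood of $(0,0)$ in $P\times P$.
\end{thm}

\begin{proof}
Suppose it is. Apply Lemma \ref{disc} with $k=m$, the constant function $y=\one$ and $\lambda(u)=u(0)$. By \eqref{mult} we have $m(su,t\one)(0)=t+su(t)$, so $\lambda(L_t(u))=u(t)$. Hence every $u\in P$ agrees on $\left]-r,r\right[$ with a holomorphic function $h_u$ on $D_r$. Take
\[
 u(t)=\frac{1}{\cosh(r/2)-\cos t},
\]
which lies in $P$ because $\cosh(r/2)>1$. By the identity theorem, $(\cosh(r/2)-\cos z)\,h_u(z)=1$ for all $z\in D_r$. At $z=ir/2$ this says $0=1$.
\end{proof}

\begin{rem}
Formula \eqref{mult} defines a map on all of $P\times P$. The proof shows that this map fails to be real analytic near $(0,0)$ for \emph{every} Hausdorff locally convex topology on $P$ in which $u\mapsto u(0)$ is continuous.
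\end{rem}

\section{The obstruction on an arbitrary compact manifold}\label{general}

In this section we prove Theorem B. Let $M$ be a compact real analytic manifold of positive dimension.

\begin{setup}[The canonical chart]
Let $\Sigma\colon TM\supseteq\Omega\to M$ be a real analytic local addition. Thus $\Omega$ is an open neighbourhood of the zero section, $\Sigma(0_x)=x$, and $(\pi_{TM},\Sigma)$ is a real analytic diffeomorphism onto an open subset of $M\times M$. Each restriction $\Sigma_x=\Sigma|_{\Omega\cap T_xM}$ is then a diffeomorphism onto an open neighbourhood of $x$. The canonical chart $\Phi$ of $\Diffw(M)$ at $\id$ takes values in $\XM$ and is given by
\[
 \Phi(g)(x)=\Sigma_x^{-1}(g(x)),\qquad \Phi^{-1}(X)=\Sigma\circ X.
\]
The point evaluations on $\XM$ are continuous and linear.
\end{setup}

\begin{setup}[Functions and vector fields]\label{embed}
By the Morrey--Grauert theorem \cite{Morrey,Grauert}, $M$ has a real analytic embedding into some $\R^N$. The coordinate functions show that for every non-zero tangent vector $w$ there is an $f\in C^\omega(M,\R)$ with $df(w)\neq0$. Fix a point $p\in M$ and a field $Y\in\XM$ with $Y(p)\ne0$. To obtain one, project a fixed non-zero vector of $T_pM\subseteq\R^N$ orthogonally onto each tangent space.
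\end{setup}

From now on $L_t$ denotes the linear operator of Lemma \ref{disc} for $E=\XM$ and $y=Y$. In place of the explicit pole we use the classical argument that a character of an inverse-closed algebra of real functions takes only real values.

\begin{prop}\label{local}
Let $\gamma$ be a smooth curve in $M$, defined near $0$, with $\gamma'(0)\neq0$. There is no real analytic map $k$ from an open neighbourhood of $(0,0)$ in $\XM\times\XM$ to $\XM$ such that $L_0=\id$ and, for all sufficiently small $t$,
\begin{equation}\label{loc}
 L_t(X)(p)=0\quad\text{for every }X\in\XM\text{ with }X(\gamma(t))=0.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $k$ exists. Choose a linear form $\ell$ on $T_pM$ with $\ell(Y(p))=1$ and apply Lemma \ref{disc} with $\lambda(X)=\ell(X(p))$. Since $h_Y(0)=1$, we may shrink $r$ so that $h_Y$ has no zero in $D_r$ and \eqref{loc} holds for $|t|<r$.

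Let $f\in C^\omega(M,\R)$. The field $fY-f(\gamma(t))Y$ vanishes at $\gamma(t)$, so \eqref{loc} gives $h_{fY}(t)=f(\gamma(t))\,h_Y(t)$. Thus, for every such $f$,
\[
 \hat f=h_{fY}/h_Y
\]
is a holomorphic function on $D_r$ which agrees with $f\circ\gamma$ on $\left]-r,r\right[$.

For real numbers $a$ and $b\neq0$, the function $q=1/((f-a)^2+b^2)$ also lies in $C^\omega(M,\R)$. The identity theorem yields $((\hat f-a)^2+b^2)\,\hat q=1$ on $D_r$, so $\hat f$ omits the value $a+ib$. Hence the holomorphic function $\hat f$ is real-valued, and therefore constant. It follows that $df(\gamma'(0))=0$ for all $f$, contrary to \ref{embed}.
\end{proof}

\begin{proof}[Proof of Theorem B]
(a) Suppose that $k(X,Z)=\Phi(\Phi^{-1}(X)\circ\Phi^{-1}(Z))$ is real analytic near $(0,0)$. As $k(X,0)=X$, we have $L_0=\id$. The curve $\gamma(t)=\Sigma_p(tY(p))$ satisfies $\gamma'(0)=T_0\Sigma_p(Y(p))\ne0$, and
\[
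 k(sX,tY)(p)=\Sigma_p^{-1}\big(\Sigma(sX(\gamma(t)))\big).
\]
If $X(\gamma(t))=0$, this does not depend on $s$. So \eqref{loc} holds, contradicting Proposition \ref{local}.

(b) Suppose that such an atlas exists, and let $\varphi$ be one of its charts, translated so that $\varphi(\id)=0$. The derivative of $\Phi\circ\varphi^{-1}$ at $0$ is an isomorphism of locally convex spaces. After composing $\varphi$ with it, we may assume that $\varphi$ takes values in $\XM$ and that $T_{\id}\varphi=T_{\id}\Phi$. The conjugation map
\[
 k(X,Z)=\varphi\big(g^{-1}\circ\varphi^{-1}(X)\circ g\big),\qquad g=\varphi^{-1}(Z),
\]
is real analytic near $(0,0)$, and again $L_0=\id$. Put $c_t=\varphi^{-1}(tY)$ and $\gamma(t)=c_t(p)=\Sigma_p(\Phi(c_t)(p))$. This curve is smooth, with $\gamma'(0)=T_0\Sigma_p(Y(p))\neq0$.

The operator $L_t$ is the tangent map at $\id$ of $g\mapsto c_t^{-1}\circ g\circ c_t$, expressed in the chart $\varphi$. This map fixes $\id$ and $T_{\id}\varphi=T_{\id}\Phi$, so we may compute $L_t$ in the chart $\Phi$ instead:
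\[
 L_t(X)(p)=\dds\Phi\big(c_t^{-1}\circ\Phi^{-1}(sX)\circ c_t\big)(p)
 =\dds\Sigma_p^{-1}\Big(c_t^{-1}\big(\Sigma(sX(\gamma(t)))\big)\Big).
\]
This vanishes if $X(\gamma(t))=0$, which again contradicts Proposition \ref{local}.
\end{proof}

\appendix
\section{Locally convex calculus}\label{app}

We record the conventions used above, which agree with those of \cite{Gl02,DS}. All locally convex spaces are Hausdorff.

\begin{defn}
Let $E,F$ be locally convex spaces over $\K\in\{\R,\C\}$ and let $U\subseteq E$ be open. For $f\colon U\to F$ put
\[
 (D_vf)(x)=\lim_{\K\ni s\to0}\frac{f(x+sv)-f(x)}{s}\qquad(x\in U,\ v\in E).
\]
The map $f$ is \emph{smooth} (for $\K=\R$) or \emph{holomorphic} (for $\K=\C$) if, for each $n\geq0$, the iterated derivative $(D_{v_n}\cdots D_{v_1}f)(x)$ exists and is continuous in $(x,v_1,\dots,v_n)\in U\times E^n$. For such maps $(D_vf)(x)$ is linear in $v$, and the chain rule holds.
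\end{defn}

\begin{defn}
For a real locally convex space $E$, let $E_\C=E\oplus iE$ carry the product topology. A continuous linear map $\lambda$ has the continuous complex linear extension $\lambda_\C(x+iy)=\lambda(x)+i\lambda(y)$. A map $f\colon U\to F$ on an open set $U\subseteq E$ is \emph{real analytic} if it is the restriction of a holomorphic map $\tilde U\to F_\C$, where $\tilde U\supseteq U$ is open in $E_\C$. Such a map is smooth. A map between real analytic manifolds is real analytic if it is continuous and its expressions in charts are real analytic. A \emph{real analytic Lie group} is a group with a real analytic atlas for which multiplication and inversion are real analytic.
\end{defn}

\end{document}
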